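\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ii}{\mathsf i}
\newcommand{\bb}{\mathsf b}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Ba}{\mathcal B_a}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathsf C}
\newcommand{\K}{\mathsf K}
\newcommand{\QD}{\Phi_{\bb}}
\newcommand{\Zh}{Z_\hbar}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title{The Teichm\"uller TQFT by averaging over cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Andersen and Kashaev for the
Teichm\"uller TQFT, by writing its partition functions as absolutely convergent
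integrals over spaces of $1$-cocycles.
\end{abstract}

\maketitle

\section{Introduction}

In the quantum Teichm\"uller theory of Kashaev \cite{K1} and of Chekhov and Fock
\cite{CF}, a change of triangulation of a punctured surface acts by a unitary
operator built from Faddeev's quantum dilogarithm \cite{F}. Andersen and Kashaev
\cite{AK1} extended this theory to dimension three. They attach a temperate
distribution to each shaped pseudo $3$-manifold whose vertex complement has no
second homology, and show that the result is a TQFT. The weight of a tetrahedron
contains a delta function and has directions in which it does not decay, so the
central point is that these weights can be multiplied and integrated. In
\cite{AK1} this is obtained from an operator-valued cohomology class, normal
surfaces, a change of polarization and an induction over gluings.

Later treatments of this theory and its relatives \cite{BW,GK,Sa} split the
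partition function into a kinematical kernel and a dynamical content, and go back
to \cite{AK1} for the existence of the kernel. The compact state integral of
\cite{AK2} converges for elementary reasons. It takes its values in other spaces,
however, and its comparison with the original theory is made for closed
triangulations and presupposes \cite{AK1}.

Our proof starts from the following observation. Real $1$-cocycles $c$ on a
tetrahedron $T$ act on functions of the four face variables by Weyl operators
$W_c$, and the weight of $T$ is the average of $W_c\phi_T$ over all $c$, for an
explicit Schwartz function $\phi_T$. There is no difficulty in gluing Schwartz
functions, so we put
\begin{equation}\label{eq:average}
\Zh(X)=\int_{\bigoplus_T Z^1(T)}\C_XW_c\phi\,dc,\qquad \phi=\bigotimes_T\phi_T,
\end{equation}
where $\C_X$ integrates out the interior face variables. The integrand decays
rapidly away from the cocycles of $X$ which vanish on the boundary, and by
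Poincar\'e duality these form the second homology of the vertex complement.
Convergence, the wave front condition and functoriality then all come from a
single estimate, Lemma~\ref{lem:est}. Gauge transformations are Weyl operators
too, with imaginary arguments. For a suitable vertex order, the $3$--$2$ move is
the integral Ramanujan formula of \cite{FKV}. Apart from Poincar\'e duality, we
quote only the facts listed in the two appendices, and no result of \cite{AK1}.

Several ingredients are borrowed. The operators and the three computations of
Section~\ref{sec:sym} are those of the Fundamental Lemma of \cite{AK1}, proved
again here, and the invariance of a tetrahedron under $W_c$ is the integrated
form of the linear constraints found there. Section~\ref{sec:gauge} uses the
ratio coordinates of \cite{K1}. The dictionary between cocycles and pairs of face
variables, with its relation to second homology, occurs in Kambampati's study of
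face matrices of knot exteriors \cite{Ka}. Solving constraints by averaging is the
idea of Rieffel induction, see \cite{L}, and estimates like Lemma~\ref{lem:est}
underlie the global wave front set \cite{H2,RW}. To our knowledge,
formula~\eqref{eq:average} and the proof based on it are new.

We now recall the setting of \cite{AK1} and state the theorem.

\subsection{Leveled shaped pseudo $3$-manifolds}
A \emph{pseudo $3$-manifold} $X$ is a finite collection of oriented tetrahedra
with ordered vertices $0,1,2,3$, some of whose faces are glued in pairs by affine
maps preserving the vertex orders and reversing the orientations. Its set of
$k$-cells is $\Delta_k(X)$, and the unpaired faces form $\partial X$. The
\emph{sign} of a tetrahedron $T$ is $+1$ if the vertex order defines its
orientation, and $-1$ otherwise. Faces get signs in the same way from the
boundary orientation. Thus the face $\partial_jT$ opposite to $j$ has sign
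$(-1)^j\sign(T)$, and paired faces have opposite signs. We call $X$
\emph{admissible} if
\[
H_2(X\setminus\Delta_0(X),\Z)=0.
\]

We measure angles in units of $\pi$. A \emph{shape} of $T$ is a triple
$\theta=(\alpha,\beta,\gamma)$ of positive numbers with sum $1$, placed on the
pairs of edges $01,23$; $02,13$; $03,12$ respectively. The orientation orders
these pairs cyclically: as listed if $T$ is positive, and in reverse if $T$ is
negative. For an edge $e$ of $T$, let $\theta_T^+(e)$ and $\theta_T^-(e)$ be the
angles which follow and precede the angle at $e$. A \emph{leveled shaped} pseudo
$3$-manifold has a shape on each tetrahedron and a \emph{level} $\ell_X\in\R$.

\subsection{Gauge transformations and $3$--$2$ moves}
Let $g\colon\Delta_1(X)\to\R$ vanish on the edges of $\partial X$. On each
tetrahedron put $G_1=g_{01}+g_{23}$, $G_2=g_{02}+g_{13}$, $G_3=g_{03}+g_{12}$ and
\begin{align*}
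\dot\theta_T&=(\dot\alpha,\dot\beta,\dot\gamma)=\sign(T)\,(G_2-G_3,\ G_3-G_1,\ G_1-G_2),\\
\dot\ell_T&=G_1(\tfrac13-\alpha)+G_2(\tfrac13-\beta)+G_3(\tfrac13-\gamma).
\end{align*}
The \emph{gauge transformation} by $g$ adds $\dot\theta_T$ to the shape of $T$
and $\sum_T\dot\ell_T$ to the level. The new angles are required to be positive.

Let $e$ be an interior edge of total angle $2$, surrounded by three distinct
tetrahedra. These form a bipyramid $S$. The \emph{$3$--$2$ move} replaces $S$ by
the bipyramid $S_e$ with two tetrahedra and the same total angles at the nine
remaining edges. The resulting $Y$ has level
\begin{equation}\label{eq:level}
\ell_Y=\ell_X-\frac16\sum_{T\supset e}\bigl(\theta_T^+(e)-\theta_T^-(e)\bigr).
\end{equation}

\begin{remark}
In the arXiv version of \cite{AK1} the sum in \eqref{eq:level} is printed with a
plus sign. This is a misprint: the pentagon identity proved there gives the minus
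sign, and no other sign is possible. Indeed, the gauge transformation with
$g(e)=\tau$ and $g=0$ elsewhere keeps the shape of $Y$, and it lowers both
$\ell_X$ and one sixth of the sum by $\tau$. With a plus sign, $(Y,\ell_Y)$ would
be equivalent to $(Y,\ell_Y-2\tau)$ for all small $\tau$, which would force the
partition function of a bipyramid to vanish.
\end{remark}

\subsection{The two categroids}
A \emph{categroid} is a category in which composition is only partially defined.
The objects of $\Ba$ are triangulated surfaces. Its morphisms are admissible
leveled shaped pseudo $3$-manifolds, with the boundary split into source and
target. They are taken up to gauge transformations, $3$--$2$ moves, and
isomorphisms of oriented shaped cell complexes. These must respect the vertex
orders of the boundary triangles, but need not respect those of the tetrahedra.
Composition glues and adds levels, and is defined when the result is admissible.

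The objects of $\D$ are finite sets, and its morphisms from $n$ to $m$ are the
elements of $\Sch'(\R^{n\sqcup m})$. To describe composition, let $\Sch_{n,m}$ be
the Fr\'echet space of smooth functions $\chi(x,y)$ on $\R^n\times\R^m$ all of
whose derivatives stay bounded after multiplication by any polynomial in $x$.

\begin{definition}\label{def:contr}
A distribution $u(x,y,y')\in\Sch'(\R^n\times\R^m\times\R^m)$ \emph{can be
contracted} if
\begin{enumerate}
\item $\WF(u)$ contains no covector $(0,\eta,-\eta)$ over $y=y'$, so that the
restriction $u|_{y=y'}$ exists;
\item this restriction extends to a continuous functional on $\Sch_{n,m}$ which
is also continuous along bounded, pointwise convergent sequences.
\end{enumerate}
Its \emph{contraction} $\C u\in\Sch'(\R^n)$ is then given by
$\langle\C u,\chi\rangle=\langle u|_{y=y'},\chi\otimes1\rangle$.
\end{definition}

The extension in (2) is unique, since it is computed by removing a cutoff. Every
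Schwartz function can be contracted, with $(\C u)(x)=\int u(x,y,y)\,dy$.
Morphisms $u_1(x,y)$ and $u_2(y,x')$ of $\D$ are composable if, as distributions
in $(x,y,x')$, their wave front sets contain no opposite covectors at the same
point, and their product satisfies (2). The composite is $\C(u_1\otimes u_2)$.
In \cite{AK1} a continuous extension to a subspace of $\Sch_{n,m}$ is required,
and its choice is left tacit. Condition (2) is stronger and fixes that choice.

As in the construction of \cite{AK1}, a functor $\Ba\to\D$ is understood to take
disjoint unions to tensor products, and every gluing of boundary triangles with
admissible result to the corresponding contraction. This includes gluing a
manifold to itself. Identity morphisms are adjoined formally and go to
$\delta(x-y)$. A \emph{$*$-functor} takes $X^*$, which is $X$ with the opposite
orientation and level, to the adjoint, that is, to the complex conjugate kernel.

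\subsection{The TQFT functor}
Fix $\hbar>0$, and choose $\bb$ with $\re\bb>0$ so that
\[
s:=\frac{\bb+\bb^{-1}}2=\frac1{2\sqrt\hbar}.
\]
With $\QD$ Faddeev's quantum dilogarithm (Appendix~A), put
\begin{equation}\label{eq:psi}
\psi_\theta(t)=\psi_{\alpha\beta\gamma}(t):=
\frac{e^{2\pi s\gamma t+\pi\ii s^2\varphi(\theta)-\pi\ii/12}}{\QD(t-\ii s(1-\alpha))},
\qquad
\varphi(\theta):=\alpha\gamma+\frac{\alpha-\gamma}3-\frac16.
\end{equation}

\begin{theorem}[Andersen--Kashaev]\label{main}
For each $\hbar>0$ there is exactly one $*$-functor $F_\hbar\colon\Ba\to\D$ which
sends a surface $\Sigma$ to $\Delta_2(\Sigma)$ and a morphism $(X,\ell_X)$ to
\[
F_\hbar(X,\ell_X)=\Zh(X)\,e^{\pi\ii\ell_X/(4\hbar)}\in\Sch'\bigl(\R^{\Delta_2(\partial X)}\bigr),
\]
where $\Zh(X)$ is independent of the level and, for a positive tetrahedron $T$ of
shape $\theta$ with variable $x_j$ on $\partial_jT$,
\begin{equation}\label{eq:tet}
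\Zh(T)=\delta(x_0-x_1+x_2)\,e^{2\pi\ii x_0(x_3-x_2)}\,\psi_\theta(x_3-x_2).
\end{equation}
\end{theorem}

This is the weight of \cite{AK1}, where $\alpha$ and $\gamma$ appear as
$\alpha_1,\alpha_3$ and, in the phase, as $\alpha_0,\alpha_2$. For a negative
tetrahedron we must take $\Zh(T):=\overline{\Zh(T^*)}$.

Section~\ref{sec:seeds} contains the estimate and writes \eqref{eq:tet} as an
average. Sections~\ref{sec:pent}, \ref{sec:sym} and \ref{sec:gauge} prove the
local identities for the $3$--$2$ move, for changes of vertex order and for gauge
transformations. Section~\ref{sec:conv} treats convergence and gluing, and closes
with the proof of Theorem~\ref{main}.

\section{Tetrahedral weights as averages}\label{sec:seeds}

\subsection{Weyl operators}
For $z=(a,\xi)\in\R^N\times\R^N$ let
\[
(W_zu)(x):=e^{2\pi\ii\xi\cdot(x+a/2)}u(x+a).
\]
Complex conjugation turns $W_{(a,\xi)}$ into $W_{(a,-\xi)}$. When the variables
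are split as $(x,y,y')$, we put
\[
z_\partial:=(a_x,\xi_x),\qquad \mu(z):=(a_y-a_{y'},\ \xi_y+\xi_{y'}).
\]

\begin{lemma}\label{lem:est}
For every $k$ there are continuous seminorms on $\Sch(\R^n\times\R^m\times\R^m)$
and on $\Sch_{n,m}$ such that, for all $\phi$, $\chi$ and $z$,
\[
\Bigl|\int(W_z\phi)(x,y,y)\,\chi(x,y)\,dx\,dy\Bigr|
\le\frac{\|\phi\|\,\|\chi\|}{(1+|z_\partial|+|\mu(z)|)^{k}}.
\]
\end{lemma}

\begin{proof}
Put $r=a_y-a_{y'}$ and replace $y$ by $y-a_{y'}$. Up to a phase, the integral
becomes
\[
\int\phi(x+a_x,y+r,y)\,\chi(x,y-a_{y'})\,
e^{2\pi\ii(\xi_x\cdot x+(\xi_y+\xi_{y'})\cdot y)}\,dx\,dy.
\]
The first factor decays rapidly in $(x+a_x,y+r,y)$ and the second in $x$. So
their product is a Schwartz function of $(x,y,a_x,r)$, each of whose seminorms is
bounded by some $\|\phi\|\,\|\chi\|$ uniformly in $a_{y'}$. The same then holds
for its Fourier transform in $(x,y)$, and the integral is the value of this
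transform at a point with coordinates $\pm(z_\partial,\mu(z))$, suitably ordered.
\end{proof}

\subsection{The functions $\psi_\theta$}
A \emph{complex shape} is a triple of complex numbers with positive real parts
and sum $1$. The function $E$ below is defined in Appendix~A.

\begin{lemma}\label{lem:psi}
The map $\theta\mapsto\psi_\theta$ is holomorphic from complex shapes to
$\Sch(\R)$. For real $\theta$ and $t$, and with $\kappa:=\gamma-\beta$,
\begin{gather}
\psi_\theta(t)=E(t+\ii s\alpha)\,
\exp\pi\Bigl(-\frac{\ii t^2}2+s\kappa t+\frac{\ii s^2}2\kappa\bigl(\alpha-\tfrac13\bigr)\Bigr),\label{eq:psiE}\\
e^{\pi\ii t^2}\psi_{\alpha\beta\gamma}(t)=\overline{\psi_{\alpha\gamma\beta}(-t)},\label{eq:s1}\\
\int e^{\pi\ii(t-r)^2}\psi_{\alpha\beta\gamma}(r)\,dr=e^{\pi\ii/12}\,\overline{\psi_{\beta\alpha\gamma}(t)}.\label{eq:s2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:asym}, $\psi_\theta$ decays exponentially in a thin strip around the
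real axis, locally uniformly in $\theta$. On the axis the rates are
$2\pi s\re\gamma$ at $-\infty$ and $2\pi s\re\beta$ at $+\infty$. Cauchy's
estimates give the first assertion. Substituting \eqref{eq:E} in \eqref{eq:psi}
gives \eqref{eq:psiE}, because
$\varphi(\theta)-\frac16+\frac12(1-\alpha)^2=\frac12\kappa(\alpha-\frac13)$.
Since $\overline{E(z)}=E(-\bar z)$, equation \eqref{eq:s1} follows. Next take
$v=-\ii s(1-\alpha)$ and $w=t-\ii s\gamma$ in \eqref{eq:fourier}. As
$\varphi(\alpha,\beta,\gamma)+\varphi(\gamma,\beta,\alpha)=2\alpha\gamma-\frac13$,
we get
\[
\int e^{2\pi\ii tr}\psi_{\alpha\beta\gamma}(r)\,dr=e^{-\pi\ii/12}\,\overline{\psi_{\gamma\beta\alpha}(t)}.
\]
By \eqref{eq:s1} and this formula, the left side of \eqref{eq:s2} is
\[
e^{\pi\ii t^2}\int e^{2\pi\ii tr}\,\overline{\psi_{\alpha\gamma\beta}(r)}\,dr
=e^{\pi\ii/12}e^{\pi\ii t^2}\psi_{\beta\gamma\alpha}(-t),
\]
and \eqref{eq:s1} turns this into the right side.
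\end{proof}

We extend $\Zh(T)=\Zh(T,\theta)$ holomorphically to complex shapes. For negative
$T$ this means $\Zh(T,\theta)=\overline{\Zh(T^*,\bar\theta)}$.

\subsection{Seeds}
Let $Z^1(T)$ be the space of real $1$-cocycles on $T$, that is, of families
$c_{jk}=-c_{kj}$ with $c_{jk}+c_{kl}=c_{jl}$. The measure
$dc=dc_{01}\,dc_{12}\,dc_{23}$ gives covolume one to the lattice of integer
cocycles, so it does not depend on the vertex order. To an ordered face $f=[jkl]$
of sign $\sigma$ we assign
\begin{equation}\label{eq:zf}
z_f(c):=(c_{jk},\ \sigma c_{kl})\in\R\times\R.
\end{equation}
This pair determines the restriction of $c$ to $f$. The four pairs form a vector
$z(c)\in\R^4\times\R^4$, and we write $W_c:=W_{z(c)}$.

\begin{definition}
A function $\phi\in\Sch(\R^4)$ is a \emph{seed} of the distribution
$\int_{Z^1(T)}W_c\phi\,dc$.
\end{definition}

Since $c\mapsto z(c)$ is injective, this integral converges absolutely against
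each Schwartz function, by Lemma~\ref{lem:est} with $m=0$. From now on we use the
abbreviations
\[
h:=x_0-x_1+x_2,\qquad t:=x_3-x_2,\qquad \K[\psi]:=\delta(h)e^{2\pi\ii x_0t}\psi(t).
\]

\begin{proposition}\label{prop:seed}
The distribution $\Zh(T,\theta)$ has a seed $\phi_T$ which depends
holomorphically on $\theta$.
\end{proposition}

\begin{proof}
By complex conjugation we may assume that $T$ is positive. As $(h,x_0,x_2,t)$ are
linear coordinates on $\R^4$,
\[
\phi_T:=e^{-\pi(h^2+x_0^2+x_2^2)}\,e^{2\pi\ii x_0t}\,\psi_\theta(t)
\]
is a Schwartz function, holomorphic in $\theta$. We have $z(c)=(a,\xi)$ with
\[
a=(c_{12},c_{02},c_{01},c_{01}),\qquad \xi=(c_{23},-c_{23},c_{13},-c_{12}).
\]
Translation by $a$ fixes $h$ and $t$, and $\xi\cdot x=c_{23}h-c_{12}t$. Hence
\[
W_c\phi_T=e^{2\pi\ii c_{23}h}\,e^{-\pi(h^2+(x_0+c_{12})^2+(x_2+c_{01})^2)}\,
e^{2\pi\ii x_0t}\,\psi_\theta(t).
\]
The integrals over $c_{01}$ and $c_{12}$ remove two of the Gaussians, and the
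integral over $c_{23}$ replaces the third by $\delta(h)$.
\end{proof}

\section{The pentagon identity}\label{sec:pent}

Give the equator of the bipyramid the vertices $0,1,2$, and let $e=[34]$. We
number the poles so that $[1234]$ is positive, and order all simplices by these
labels. Let $T_k$ be the tetrahedron omitting $k$. Then $S$ consists of
$T_0,T_1,T_2$, with signs $+,-,+$, and $S_e$ consists of $T_3,T_4$, with signs
$+,-$. Let $\Zh(S)$ and $\Zh(S_e)$ be the contractions of the tensor products of
the weights over the interior faces. They exist by Theorem~\ref{thm:conv}, whose
proof does not use this section.

\begin{proposition}\label{prop:pent}
With these vertex orders and the levels related by \eqref{eq:level},
\[
\Zh(S)\,e^{\pi\ii s^2\ell_X}=\Zh(S_e)\,e^{\pi\ii s^2\ell_Y}.
\]
\end{proposition}

\begin{proof}
For $\{j,k,l\}=\{0,1,2\}$ and $j<k$, denote the variables on $[jk3]$, $[jk4]$ and
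$[l34]$ by $u_l$, $v_l$ and $w_l$. Put $t_l=u_l-v_l$, and mark the data of $T_k$
by the index $k$. Then $\Zh(S)$ is the integral over $w_0,w_1,w_2$ of
\[
\delta(w_2-w_1+v_0)\,\delta(w_2-w_0+v_1)\,\delta(w_1-w_0+v_2)\,
e^{2\pi\ii(w_2t_0-w_2t_1+w_1t_2)}\psi_0(t_0)\overline{\psi_1(t_1)}\psi_2(t_2).
\]
The first two delta functions fix $w_1$ and $w_0$. The integral over $w_2$, on
removing its cutoff, gives $\delta(t_0-t_1+t_2)$. With $x=t_0$, $y=t_2$ and
$\Omega=\delta(u_0-u_1+u_2)\,\delta(v_0-v_1+v_2)\,e^{2\pi\ii v_0y}$, we obtain
\[
\Zh(S)=\Omega\,\psi_0(x)\overline{\psi_1(x+y)}\psi_2(y).
\]
Writing the variable on $[012]$ as $u_2+r$, we also have
\[
\Zh(S_e)=\Omega I,\qquad I:=\int\psi_3(r+y)\overline{\psi_4(r)}\,e^{-2\pi\ii xr}\,dr.
\]
Equation \eqref{eq:level} reads $\ell_Y-\ell_X=P/6$ with
$P:=\kappa_0-\kappa_1+\kappa_2$. So it remains to show that
\begin{equation}\label{eq:pent}
I=e^{-\pi\ii s^2P/6}\,\psi_0(x)\overline{\psi_1(x+y)}\psi_2(y).
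\end{equation}

Comparing total angles at the nine edges gives
\[
\begin{array}{lll}
\alpha_3=\beta_0+\beta_1,&\beta_3=\gamma_0+\beta_2,&\gamma_3=\gamma_1+\gamma_2,\\
\alpha_4=\gamma_0+\gamma_1,&\beta_4=\beta_0+\gamma_2,&\gamma_4=\beta_1+\beta_2,\\
\alpha_3+\alpha_4=\alpha_2,&\beta_3+\beta_4=\alpha_1,&\gamma_3+\gamma_4=\alpha_0.
\end{array}
\]
By \eqref{eq:psiE}, $I$ is $e^{\pi Q}$ times the left side of \eqref{eq:ramE},
where
\begin{gather*}
p=y+\ii s\alpha_3,\qquad q=\ii s\alpha_4,\qquad
\nu=-x-\frac y2-\frac{\ii s}2(\kappa_3+\kappa_4),\\
Q=\ii xy+s(\alpha_4-\alpha_3)x+\frac s2(\alpha_4-\alpha_3+\kappa_3-\kappa_4)y
+\frac{\ii s^2}2\Bigl(\kappa_3\alpha_4-\kappa_4\alpha_3-\frac{\kappa_3-\kappa_4}3\Bigr).
\end{gather*}
The arguments on the right side of \eqref{eq:ramE} are
\[
d-\nu=x+\ii s\alpha_0,\qquad d+\nu=-x-y+\ii s\alpha_1,\qquad p+q=y+\ii s\alpha_2.
\]
Thus \eqref{eq:ramE} applies, and it produces the three factors $E$ on the right
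side of \eqref{eq:pent}. To compare the exponentials, substitute
\[
\alpha_4-\alpha_3=\kappa_0+\kappa_1,\qquad \kappa_3+\kappa_4=\alpha_0-\alpha_1,\qquad
\kappa_3-\kappa_4=2\kappa_2+\kappa_1-\kappa_0
\]
in $Q$, noting that
$2(\kappa_3\alpha_4-\kappa_4\alpha_3)=(\kappa_3+\kappa_4)(\alpha_4-\alpha_3)+(\kappa_3-\kappa_4)\alpha_2$
and $\alpha_0+\alpha_1+\alpha_2=2$. The result is
\[
Q=\ii xy+s(\kappa_0+\kappa_1)x+s(\kappa_1+\kappa_2)y
+\frac{\ii s^2}2\sum_{k=0}^2(-1)^k\kappa_k\bigl(\alpha_k-\tfrac23\bigr).
\]
By \eqref{eq:psiE}, the exponent of $\psi_0(x)\overline{\psi_1(x+y)}\psi_2(y)$ is
$\pi$ times the same expression with $\frac13$ in place of $\frac23$. This proves
\eqref{eq:pent}.
\end{proof}

\section{Symmetries of the tetrahedral weight}\label{sec:sym}

Consider an oriented triangle with a vertex order of sign $\sigma$. To the
exchange of its first two vertices, and of its last two, we assign respectively
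\[
(A_\sigma u)(y):=e^{-\sigma\pi\ii(y^2+1/12)}u(-y),\qquad
(B_\sigma u)(y):=\int e^{-\sigma\pi\ii(y-x)^2}u(x)\,dx.
\]
Both operators are unitary, and both are automorphisms of $\Sch$ and of $\Sch'$.

\begin{lemma}\label{lem:transport}
The product $U$ of these operators along a sequence of exchanges depends only on
the initial and the final order. We call it the \emph{transport}. It is replaced
by its complex conjugate when the orientation is reversed. Moreover
$UW_{z_f(c)}=W_{z'_f(c)}U$, where $z_f$ and $z'_f$ are given by \eqref{eq:zf} for
the two orders.
\end{lemma}

\begin{proof}
We have $A_{-\sigma}=\overline{A_\sigma}=A_\sigma^{-1}$ and
$B_{-\sigma}=\overline{B_\sigma}=B_\sigma^{-1}$. The six orders form a hexagon,
so for the first claim it remains to check $A_+B_-A_+=B_+A_-B_+$. The left side
has kernel $e^{-\pi\ii/6}e^{-2\pi\ii xy}$. The right side has kernel
\[
e^{\pi\ii/12}\int e^{-\pi\ii((y-r)^2-r^2+(r+x)^2)}\,dr
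=e^{\pi\ii/12}e^{-\pi\ii/4}e^{-2\pi\ii xy},
\]
which is the same. Finally,
\[
A_\sigma W_{(a,\xi)}=W_{(-a,-\xi-\sigma a)}A_\sigma,\qquad
B_\sigma W_{(a,\xi)}=W_{(a+\sigma\xi,\xi)}B_\sigma.
\]
For $(a,\xi)=(c_{jk},\sigma c_{kl})$ the new subscripts are
$(c_{kj},-\sigma c_{jl})$ and $(c_{jl},-\sigma c_{lk})$, as \eqref{eq:zf}
requires.
\end{proof}

\begin{proposition}\label{prop:sym}
Let $T'$ be the oriented shaped tetrahedron $T$ with another vertex order. Then
$\Zh(T')$ is obtained from $\Zh(T)$ by applying the transports of the four faces.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transport} we may assume that $T$ is positive and that two
consecutive vertices are exchanged, so that $T'$ is negative. The faces opposite
to these vertices keep their orders and swap their numbers. We keep the names
$x_j$ for their variables, and write $y_j$ for the new variables on the other two
faces.

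\emph{Exchange of $0$ and $1$.} The new shape is $(\alpha,\gamma,\beta)$, and the
transports are $A_+$ in $x_2$ and $A_-$ in $x_3$. With $x_2=-y_2$ and $x_3=-y_3$,
equation \eqref{eq:s1} gives
\[
\Zh(T')=\delta(h)\,e^{2\pi\ii x_1t}\,\overline{\psi_{\alpha\gamma\beta}(-t)}
=e^{2\pi\ii x_2t+\pi\ii t^2}\Zh(T)=e^{\pi\ii(x_3^2-x_2^2)}\Zh(T).
\]

\emph{Exchange of $1$ and $2$.} The new shape is $(\beta,\alpha,\gamma)$, and the
transports are $A_+$ in $x_0$ and $B_-$ in $x_3$. Put $x_0=-y_0$ and
$t'=y_3-x_1$, so that $y_3-x_3=t'-t+x_0$ on $h=0$. By \eqref{eq:s2}, the
transported weight is
\[
\delta(h)\,e^{-\pi\ii/12}\int e^{\pi\ii((t'-t+x_0)^2-x_0^2+2x_0t)}\psi_\theta(t)\,dt
=\delta(h)\,e^{2\pi\ii x_0t'}\,\overline{\psi_{\beta\alpha\gamma}(t')}=\Zh(T').
\]

\emph{Exchange of $2$ and $3$.} The new shape is $(\alpha,\gamma,\beta)$, and the
transports are $B_+$ in $x_0$ and $B_-$ in $x_1$. The transported weight is
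\[
\psi_\theta(t)\int e^{\pi\ii((y_1-x_2-x_0)^2-(y_0-x_0)^2+2x_0t)}\,dx_0
=\delta(y_0-y_1+x_3)\,e^{2\pi\ii y_0t+\pi\ii t^2}\psi_\theta(t),
\]
which is $\Zh(T')$ by \eqref{eq:s1}.
\end{proof}

\section{Gauge transformations of the tetrahedral weight}\label{sec:gauge}

For a real function $g$ on the unoriented edges of $T$, assign to the face
$[jkl]$ of sign $\sigma$ the pair
\[
\bigl(g_{jl}-g_{kl},\ \sigma(g_{jk}-g_{jl})\bigr),
\]
and let $\widehat W_g$ be the Weyl operator on $\R^4$ defined by these four
pairs.

\begin{proposition}\label{prop:gauge}
For a real shape $\theta$ and purely imaginary $\lambda$,
\[
\widehat W_{\ii s\lambda g}\,\Zh(T,\theta)
=e^{\pi\ii s^2\lambda\dot\ell_T}\,\Zh(T,\theta+\lambda\dot\theta_T).
\]
\end{proposition}

\begin{proof}
Complex conjugation exchanges the statements for $T$ and $T^*$, because
$\bar\lambda=-\lambda$ and $\dot\theta_{T^*}=-\dot\theta_T$. So let $T$ be
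positive. Then $\widehat W_g=W_{(a,\xi)}$ with
\begin{align*}
a&=(g_{13}-g_{23},\ g_{03}-g_{23},\ g_{03}-g_{13},\ g_{02}-g_{12}),\\
\xi&=(g_{12}-g_{13},\ g_{03}-g_{02},\ g_{01}-g_{03},\ g_{02}-g_{01}).
\end{align*}
Translation by $a$ fixes $h$ and adds $\dot\alpha$ to $t$. On $h=0$ we have
$\xi\cdot x=-\dot\alpha x_0+\xi_3t$. Since $a_0+\xi_3=-\dot\gamma$, it follows
that on $h=0$
\[
\xi\cdot(x+a/2)+(x_0+a_0)(t+\dot\alpha)=x_0t-\dot\gamma(t+\dot\alpha/2).
\]
In other words $\widehat W_g\K[\psi]=\K[W_{(\dot\alpha,-\dot\gamma)}\psi]$ for
every $\psi$. Now replace $g$ by the real function $\ii s\lambda g$. By
\eqref{eq:psi}, $W_{\ii s\lambda(\dot\alpha,-\dot\gamma)}\psi_\theta
=e^{\pi\ii s^2R}\,\psi_{\theta+\lambda\dot\theta}$, where
\[
R=\lambda^2\dot\alpha\dot\gamma+2\lambda\dot\alpha\gamma
+\varphi(\theta)-\varphi(\theta+\lambda\dot\theta)
=\lambda\bigl(\dot\alpha(\gamma-\tfrac13)-\dot\gamma(\alpha-\tfrac13)\bigr)
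=\lambda\dot\ell_T.\qedhere
\]
\end{proof}

\section{Convergence and gluing}\label{sec:conv}

The faces of the tetrahedra of $X$ carry variables $(x,y,y')$, where $x$ belongs
to $\partial X$ and $y,y'$ belong to the two sides of the paired faces. Let
$\C_X$ be the corresponding contraction. An element $c$ of
$V:=\bigoplus_TZ^1(T)$ defines a vector $z(c)$ and an operator $W_c$ in all these
variables. We write $z_X(c):=z(c)_\partial$ and $\mu_X(c):=\mu(z(c))$.

\begin{lemma}\label{lem:adm}
$X$ is admissible if and only if the linear map $(z_X,\mu_X)$ is injective on
$V$.
\end{lemma}

\begin{proof}
Paired faces have the same order and opposite signs. So $\mu_X(c)=0$ says that
the components of $c$ agree on paired faces, that is, form a cocycle on $X$. The
kernel of $(z_X,\mu_X)$ therefore consists of the real cocycles on $X$ which
vanish on $\partial X$. For the oriented manifold $M=X\setminus\Delta_0(X)$,
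Poincar\'e--Lefschetz duality gives
\[
H_2(M,\Z)\cong H^1_c(M,\partial M;\Z)\cong H^1(X,\partial X\cup\Delta_0(X);\Z).
\]
The last pair has no relative $0$-cells, so this group is the lattice of integer
points of that kernel. The kernel is defined by integer equations, and hence is
zero exactly when the lattice is.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $\phi$ be any Schwartz function of all the face variables.
\begin{enumerate}
\item If $X$ is admissible, then
\[
Z(X,\phi):=\int_V\C_XW_c\phi\,dc
\]
converges absolutely against each Schwartz function. It defines a temperate
distribution which depends continuously on $\phi$.
\item Let $Y$ be admissible and obtained from $X$ by gluing pairs of boundary
triangles. Then $X$ is admissible, $Z(X,\phi)$ can be contracted over these
pairs, and the contraction is $Z(Y,\phi)$.
\item If in addition $X=X_1\sqcup X_2$, $\phi=\phi_1\otimes\phi_2$, and each pair
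joins $X_1$ to $X_2$, then $Z(X_1,\phi_1)$ and $Z(X_2,\phi_2)$ are composable in
$\D$, with composite $Z(Y,\phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemmas~\ref{lem:est} and~\ref{lem:adm},
$|\langle\C_XW_c\phi,\chi\rangle|\le\|\phi\|\,\|\chi\|(1+|c|)^{-k}$ for every
$k$, with suitable seminorms.

(2) The map $(z_Y,\mu_Y)$ factors through $(z_X,\mu_X)$, so $X$ is admissible.
Put $u=Z(X,\phi)$, and let $u_j$ be the smooth function obtained by integrating
only over $|c|\le j$. Then $u_j\to u$ by (1). Consider the linear subspace
\[
P_X:=\{\eta\mid z_X(c)=(0,\eta)\text{ and }\mu_X(c)=0\text{ for some }c\in V\}
\]
and a closed cone $\Gamma$ with $\Gamma\cap P_X=\{0\}$. On $V\times\Gamma$ the
homogeneous function
\[
N(c,\eta):=|z_X(c)-(0,\eta)|+|\mu_X(c)|
\]
vanishes only at the origin, so $N\ge\epsilon(|c|+|\eta|)$ there for some
$\epsilon>0$. Multiplying $W_z$ by $e^{-2\pi\ii\eta\cdot x}$ subtracts $(0,\eta)$
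from $z_\partial$, up to a phase. Thus, for $\chi\in C_c^\infty$,
Lemma~\ref{lem:est} gives
\[
|\widehat{\chi u_j}(\eta)|\le C\int_V(1+N(c,\eta))^{-k}\,dc
\le C'(1+|\eta|)^{\dim V-k},\qquad\eta\in\Gamma,
\]
for all $k>\dim V$, uniformly in $j$. By Appendix~B, all covectors of $\WF(u)$
lie in $P_X$.

Let $D$ be the diagonal on which the variables of the newly paired faces agree.
If $\eta\in P_X$ is conormal to $D$, then the corresponding $c$ has $z_Y(c)=0$
and $\mu_Y(c)=0$. Since $Y$ is admissible, $c=0$ and $\eta=0$. So condition (1)
of Definition~\ref{def:contr} holds, and by Appendix~B the restriction $u|_D$ is
the limit of $u_j|_D$. This means that
\begin{equation}\label{eq:restr}
\langle u|_D,\chi\rangle=\int_V\bigl\langle(\C_XW_c\phi)|_D,\chi\bigr\rangle\,dc,
\qquad\chi\in C_c^\infty(D).
\end{equation}
Now let $\chi\in\Sch_{n,m}$, where $n$ is the set of boundary triangles of $Y$
and $m$ is the set of new pairs. Regard $\chi$ as constant in the variables of
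the faces already paired in $X$. Lemmas~\ref{lem:est} and~\ref{lem:adm}, applied
to $Y$, bound the integrand of \eqref{eq:restr} by
$\|\phi\|\,\|\chi\|(1+|c|)^{-k}$. Hence \eqref{eq:restr} extends continuously to
$\Sch_{n,m}$. By dominated convergence, the extension is continuous along
bounded, pointwise convergent sequences. If $\chi$ depends only on the variables
of $\partial Y$, the integrand is $\langle\C_YW_c\phi,\chi\rangle$. So the
contraction is $Z(Y,\phi)$.

(3) Here $u=Z(X_1,\phi_1)\otimes Z(X_2,\phi_2)$ and $P_X=P_{X_1}\times P_{X_2}$.
Opposite covectors of the two factors, pulled back to $D$, would give a nonzero
element of $P_X$ conormal to $D$, which we have excluded. The product of the two
factors is then $u|_D$, and (2) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
For admissible $X$, define $\Zh(X)$ by \eqref{eq:average}, with any seeds
$\phi_T$ of the weights $\Zh(T)$, and put
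$F_\hbar(X,\ell_X)=\Zh(X)e^{\pi\ii s^2\ell_X}$. Theorem~\ref{thm:conv}(2),
applied to the disjoint union of the tetrahedra, gives
\begin{equation}\label{eq:contr}
\Zh(X)=\C_X\Bigl(\bigotimes_T\Zh(T)\Bigr).
\end{equation}
So the choice of seeds does not matter. Any functor as in the theorem must
satisfy \eqref{eq:contr}, which proves uniqueness. Our $F_\hbar$ clearly respects
disjoint unions and $*$, and by Theorem~\ref{thm:conv} it respects gluing and
composition. It remains to see that it is constant on equivalence classes. All
members of a class are homeomorphic relative to their vertices, so all are
admissible when one is.

\emph{Vertex orders.} The operators $W_c$ and Theorem~\ref{thm:conv} involve only
the orders of the triangles. Let us therefore order each triangle of $X$ at will,
and define $\Zh(T)$ by transporting the weight from any vertex order of $T$. By
Lemma~\ref{lem:transport} and Proposition~\ref{prop:sym} this is unambiguous, and
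transports take seeds to seeds. So \eqref{eq:average} still defines $\Zh(X)$.

A change of the orders applies a tensor product $U$ of transports to $\phi$, and
hence to $W_c\phi$. On two paired faces $U$ acts by a unitary operator and its
complex conjugate, which cancel in $\int dy$. Thus $\C_XU=U_\partial\C_X$ on
Schwartz functions, where $U_\partial$ is the transport on $\partial X$. By
\eqref{eq:average}, $\Zh(X)$ changes into $U_\partial\Zh(X)$. In particular, it
depends only on the orders of the boundary triangles.

\emph{$3$--$2$ moves.} By the last paragraph, Proposition~\ref{prop:pent} holds
for arbitrary orders on the triangles of $S$ and $S_e$ which agree on the
boundary. If $X'$ is the disjoint union of the other tetrahedra, then $X$ and $Y$
arise from $S\sqcup X'$ and $S_e\sqcup X'$ by the same gluing. Hence
$F_\hbar(X,\ell_X)=F_\hbar(Y,\ell_Y)$ by Theorem~\ref{thm:conv}(2).

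\emph{Gauge transformations.} Let $g$ transform the shapes $\theta$ into
$\theta+\dot\theta$, and put
\[
f(\lambda):=e^{\pi\ii s^2\lambda\sum_T\dot\ell_T}\,\Zh(X,\theta+\lambda\dot\theta).
\]
The angles have positive real parts for $\lambda$ in an open strip containing
$0\le\re\lambda\le1$. There $f$ is holomorphic, by Proposition~\ref{prop:seed}
and Theorem~\ref{thm:conv}(1). For imaginary $\lambda$,
Proposition~\ref{prop:gauge} and \eqref{eq:contr} give
\[
f(\lambda)=\C_XW_z\Bigl(\bigotimes_T\Zh(T,\theta_T)\Bigr),\qquad
W_z=\bigotimes_T\widehat W_{\ii s\lambda g}.
\]
Here $\mu(z)=0$ because $g$ is a function on the edges of $X$, and $z_\partial=0$
because $g$ vanishes on $\partial X$. After restriction to $y=y'$, such a $W_z$
is a translation in $y$, which does not affect the contraction. So $f$ is
constant on the imaginary axis, and hence in the strip. The equality $f(1)=f(0)$
is the required invariance.\qed

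\section*{Appendix A. Faddeev's quantum dilogarithm}

In the strip $|\im z|<s$, and for small $\epsilon>0$,
\[
\QD(z):=\exp\int_{\R+\ii\epsilon}\frac{e^{-2\ii zw}\,dw}{4w\sinh(\bb w)\sinh(w/\bb)}.
\]
This function is holomorphic and has no zeros. Put
$\zeta_0=e^{\pi\ii(4s^2+1)/12}$ and $\zeta_1=e^{\pi\ii(2s^2-1)/12}$. Since $\bb$
is real or of modulus one, the appendix of \cite{FKV} gives the inversion and
unitarity relations
\begin{equation}\label{eq:inv}
\QD(z)\QD(-z)=\zeta_1^2\,e^{\pi\ii z^2},\qquad\overline{\QD(z)}=1/\QD(\bar z),
\end{equation}
and the integral Ramanujan formula
\begin{equation}\label{eq:ram}
\int_\R\frac{\QD(r+u)}{\QD(r+v)}\,e^{2\pi\ii wr}\,dr
=\zeta_0\,\frac{\QD(u-v-\ii s)\,\QD(w+\ii s)}{\QD(u-v+w-\ii s)}\,e^{-2\pi\ii w(v+\ii s)},
\end{equation}
valid for $\im u<s$, $\im v>-s$ and $\im(v-u)<\im w<0$. We derive from these what
was used above.

The defining integral and \eqref{eq:inv} show that, uniformly in closed
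substrips,
\begin{equation}\label{eq:asym}
\QD(z)\to1\quad(\re z\to-\infty),\qquad
\QD(z)\sim\zeta_1^2\,e^{\pi\ii z^2}\quad(\re z\to+\infty).
\end{equation}
Let $u\to-\infty$ in \eqref{eq:ram} along the real axis, where $|\QD|=1$. For
$-s<\im v<\im w<0$, dominated convergence gives
\begin{equation}\label{eq:fourier}
\int_\R\frac{e^{2\pi\ii wr}\,dr}{\QD(r+v)}=\zeta_0\,\QD(w+\ii s)\,e^{-2\pi\ii w(v+\ii s)}.
\end{equation}

Define $E$, a form of the hyperbolic gamma function, in the strip $0<\im z<2s$ by
either of the equations
\begin{equation}\label{eq:E}
\QD(z)^{\pm1}=\zeta_1^{\pm1}\,e^{\pm\pi\ii z^2/2}\,E(\ii s\mp z).
\end{equation}
By \eqref{eq:inv} the two are equivalent, and $\overline{E(z)}=E(-\bar z)$. Put
$d=\ii s-(p+q)/2$, and suppose that $p$, $q$ and $d\pm\nu$ have positive
imaginary parts. Then
\begin{equation}\label{eq:ramE}
\int_\R E(p+r)E(q-r)\,e^{2\pi\ii\nu(r+(p-q)/2)}\,dr=E(p+q)\,E(d-\nu)\,E(d+\nu).
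\end{equation}
To see this, take $u=\ii s-q$, $v=p-\ii s$ and $w=\nu-d$ in \eqref{eq:ram},
multiply by $e^{\pi\ii w(p-q)}$, and substitute \eqref{eq:E}. The left side
becomes that of \eqref{eq:ramE}. The right side becomes that of \eqref{eq:ramE}
times
\[
\zeta_0\zeta_1\exp\Bigl(\frac{\pi\ii}2(2d-\ii s)^2+2\pi\ii(\nu-w)(\ii s-d)\Bigr)
=\zeta_0\zeta_1\,e^{-\pi\ii s^2/2}=1.
\]

\section*{Appendix B. Restriction of distributions}

We use the following case of \cite[Definition~8.2.2 and Theorem~8.2.4]{H1}. Let
$P\subset\R^N$ be a linear subspace, and let smooth functions $u_j$ converge to
$u$ as distributions. Suppose that
\[
\sup_j\,\sup_{\eta\in\Gamma}\,|\eta|^k\,|\widehat{\chi u_j}(\eta)|<\infty
\]
for every $k$, every $\chi\in C_c^\infty(\R^N)$ and every closed cone $\Gamma$
with $\Gamma\cap P=\{0\}$. Then $\WF(u)\subset\R^N\times P$. If $D$ is a linear
subspace with $D^\perp\cap P=\{0\}$, then $u|_D$ exists and $u_j|_D\to u|_D$ as
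distributions. The product of two distributions whose wave front sets contain no
opposite covectors at the same point is the restriction of their tensor product
to the diagonal \cite[Theorem~8.2.10]{H1}.

\end{document}
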